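\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[height=9.4in,width=6.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[Sharp tails of the polymer endpoint]{Sharp tails of the endpoint distribution of directed polymers at zero and positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
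We determine the tails of the endpoint of the continuum directed random polymer to second order, uniformly in the distance $t$ and in the inverse temperature $\beta\in[1,\infty]$. The density is $\exp(-\frac43t^3+\frac83t^{3/2}+\mathcal O(t^{3/4}))$ up to $t=\beta/2$, and has Gaussian decay beyond. We prove the analogous result for the midpoint of the point-to-point polymer, and show that both densities are log-concave. For $\beta=\infty$ the endpoint is $\argmax_x\{\ca_2(x)-x^2\}$. We compute the constant in its tail asymptotics, correcting the value given earlier.
\end{abstract}

\section{Introduction}

The \emph{continuum directed random polymer} \cite{AKQ} is a Brownian path reweighted by a space-time white noise $\xi$. Its \emph{point-to-point partition function} $\cz(\tau,y)$ solves $\partial_\tau\cz=\frac12\partial_y^2\cz+\xi\cz$ with $\cz(0,\cdot)=\delta_0$. For $\beta>0$ put
\[
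\h(x)=\beta^{-1}\log\cz(2\beta^3,2\beta^2x)+\tfrac1{12}\beta^2,\qquad \ca(x)=\h(x)+x^2 .
\]
By Brownian scaling, making the polymer longer is the same as cooling it, and $\beta$ will play the role of the \emph{inverse temperature}. The process $\ca$ is stationary \cite{ACQ}, and its limit as $\beta\to\infty$ is the Airy$_2$ process $\ca_2$.

We will follow two observables, indexed by $k\in\{1,2\}$. Let $\tilde\h$ be an independent copy of $\h$. Set $H=\h$ if $k=1$ and $H=\h+\tilde\h$ if $k=2$, and define
\[
Z=\int_\rr e^{\beta H(x)}\,dx,\qquad f_{k,\beta}(t)=\ee\big[e^{\beta H(t)}/Z\big].
\]
Let $X_{k,\beta}$ have density $f_{k,\beta}$. Then $X_{1,\beta}$ is the rescaled \emph{endpoint} of the point-to-line polymer of length $2\beta^3$, and $X_{2,\beta}$ is the rescaled \emph{midpoint} of the point-to-point polymer of twice that length, both under the annealed law. As $\beta\to\infty$ they converge in distribution \cite{DZ} to
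\[
X_{1,\infty}=\ct=\argmax_{x}\{\ca_2(x)-x^2\},\qquad X_{2,\infty}=\argmax_x\{\ca_2(x)+\tilde\ca_2(x)-2x^2\}.
\]
The second variable is the midpoint of a geodesic in the directed landscape.

Quastel and Remenik \cite{QR} proved that, for $\kappa>\frac{32}3$ and large $t$,
\[
e^{-\kappa t^3}\le\pp(|\ct|>t)\le ce^{-\frac43t^3+2t^2+\mathcal O(t^{3/2})}.
\]
The density of $\ct$ was found in \cite{MQR}. Schehr \cite{Sch} obtained a Painlev\'e II formula for it, which was proved in \cite{BLS} and identifies $\frac43$ as the true exponent. From that formula Bothner and Liechty \cite{BL} derived an asymptotic series, with leading term a constant times $t^{-145/32}e^{-\frac43t^3+\frac83t^{3/2}-4t^{3/4}}$. For the geodesic midpoint, Agarwal and Basu \cite{AB} and Das, Dauvergne and Vir\'ag \cite{DDV} showed that $\log\pp(|X_{2,\infty}|>t)=-(\frac83+o(1))t^3$. All these results are at zero temperature. For finite $\beta$ there are tail bounds which suffice for tightness \cite{DZ}, but we know of no formula for the density and of no sharp estimate.

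Our main result covers all these cases at once. For $t\ge0$ define
\begin{equation}\label{eq:I}
I_\beta(t)=\la t^2-\frac{\la^3}{12}-\frac{(2\la)^{3/2}}3,\qquad\text{where}\quad\la=\min\{2t,\beta\}.
\end{equation}
In particular $I_\beta(t)=\frac43t^3-\frac83t^{3/2}$ for $t\le\beta/2$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for $k\in\{1,2\}$, all $\beta\in[1,\infty]$ and all $t\ge0$,
\[
\big|\log f_{k,\beta}(t)+kI_\beta(t)\big|\le C(1+\la^{3/4}).
\]
The same holds with $(1+t)\,\pp(|X_{k,\beta}|>t)$ in place of $f_{k,\beta}(t)$.
\end{thm}

So the zero temperature tail persists up to $t=\beta/2$, where it turns Gaussian. In the original variables, the endpoint velocity of a polymer of length $\tau$ has large deviations at speed $\tau$, with rate $\frac23|v|^3$ for $|v|\le\frac12$ and $\frac12v^2-\frac1{24}$ otherwise. At zero temperature the theorem sharpens the midpoint estimate to $-\frac83t^3+\frac{16}3t^{3/2}+\mathcal O(t^{3/4})$.

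We pass between tails and densities using the next fact, which seems to be new even for $\ct$. Its analogue for Brownian motion minus a parabola is due to Balabdaoui and Wellner \cite{BW}.

\begin{thm}\label{thm:lc}
For $k\in\{1,2\}$ and $\beta\in[1,\infty]$, the density $f_{k,\beta}$ is even and log-concave. Moreover, $f_{k,\beta}\to f_{k,\infty}$ locally uniformly as $\beta\to\infty$.
\end{thm}

In two regimes we obtain exact asymptotics.

\begin{thm}\label{thm:far}
Let $c_{k,\beta}=\sqrt{k\beta/\pi}\;\ee[Z]\,\ee[Z^{-1}]$. There is an absolute constant $C$ such that for $1\le\beta<\infty$ and $t\ge C\beta^4$,
\[
1-C\,\frac{\beta^4+\beta\log t}{t}\le\frac{f_{k,\beta}(t)}{c_{k,\beta}\,e^{-k\beta t^2}}\le1 .
\]
The upper bound holds for all $t$.
\end{thm}

\begin{thm}\label{thm:zero}
Let $c_*=2^{-23/6}\pi^{-1/2}e^{\frac94+\frac12\zeta'(-1)}$, where $\zeta$ is the Riemann zeta function. As $t\to\infty$,
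\[
f_{1,\infty}(t)=c_*\,t^{-81/32}e^{-\frac43t^3+\frac83t^{3/2}-4t^{3/4}}\big(1+\mathcal O(t^{-3/4})\big),
\]
and consequently $\pp(|\ct|>t)=\frac1{2t^2}f_{1,\infty}(t)(1+\mathcal O(t^{-3/4}))$.
\end{thm}

The endpoint reaches $t$ when two things happen: $\h$ has a spike near $t$, and $\h$ is depressed to height about $-\sqrt{2\la}$ near the origin. The spike accounts for the first two terms of \eqref{eq:I} and the depression for the third. The two events are negatively correlated, which gives the upper bound in Section \ref{sec:upper}.

For the lower bound, in Section \ref{sec:lower}, we must show that this correlation costs only $e^{-C\la^{3/4}}$. We do so by resampling in the KPZ line ensemble, following the picture of Ganguly and Hegde \cite{GH} and using the BK inequality of Ganguly, Hegde and Zhang \cite{GHZ}. The probability of the depression is reduced to the one-point distribution by combining a log-concavity property found by Wu \cite{Wu} with the Gaussian correlation inequality. Theorems \ref{thm:far} and \ref{thm:zero} are proved in Section \ref{sec:exact}, and the technical estimates in Section \ref{sec:est}.

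\begin{rem}\label{rem:intro}\mbox{}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item By Theorem \ref{thm:zero}, the order of the error in Theorem \ref{thm:main} cannot be improved for $k=1$. We have not identified the term of order $\la^{3/4}$ when $\beta<\infty$ or $k=2$.
\item The exponential and the power of $t$ in Theorem \ref{thm:zero} are those of \cite{BL}, and our proof starts from the same formula. The constant stated in the arXiv version of \cite{BL} is $2^{-29/6}\pi^{3/2}e^{\frac54+\frac12\zeta'(-1)}$, and $c_*$ is $2e/\pi^2$ times this. A factor $4/\pi^2$ of Schehr's formula is missing from Section 4 of that paper. The remaining factor $e/2$ is what one loses by keeping only two terms of the exponential in \eqref{eq:chi} below, whose exponent tends to $1$ at the saddle point.
\item For $\beta\le1$ the density is simply comparable to a Gaussian; see Remark \ref{rem:hot}.
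\end{enumerate}
\end{rem}

\section{Upper bound}\label{sec:upper}

Unless stated otherwise, $1\le\beta<\infty$. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $\la_0$ is a sufficiently large absolute constant. We drop the subscripts from $f_{k,\beta}$ and $X_{k,\beta}$, and write $M=\beta^{-1}\log Z$. We will rely on the following known facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item \cite{CH,Ni} $\h$ is the top curve of the rescaled KPZ line ensemble, and its law is invariant under reflection. If $\h_2$ is the second curve, then $(\h(x)+x^2,\h_2(x)+x^2)$ is stationary. Given $\h_2$ and the values of $\h$ outside $(a,b)$, the law of $\h$ on $[a,b]$ is that of a rate two Brownian bridge $B$ reweighted by
\[
\mathcal W(B)=\exp\Big(-2\beta^2\int_a^be^{\beta(\h_2(x)-B(x))}dx\Big).
\]
This law is stochastically increasing in $\h(a)$ and $\h(b)$.
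\item \cite{CQ,GH} $\h$ is positively associated (the FKG inequality). Hence so is $H$.
\item \cite{CG1,CG2} $\pp(|\ca(0)|>u)\le Ce^{-cu^{3/2}}$ for $u\ge0$.
\item \cite{ACQ,BG} Let $a_1>a_2>\dotsb$ be the Airy point process, and let $\se_j$ be mean one exponential variables, independent of each other and of the $a_j$. Then $e^{\beta\ca(0)}$ has the law of $\sum_j\se_je^{\beta a_j}$. (This restates \cite[Theorem 2.1]{BG}, which equates the two Laplace transforms.) Taking means, $\ee\sum_je^{\beta a_j}=(4\pi\beta^3)^{-1/2}e^{\beta^3/12}$.
\item \cite{Wu} For $x_0<\dots<x_n$, the vector $(\h(x_i))_i$ has density $e^{-Q}\varphi$, where $\varphi$ is log-concave and $Q(h)=\sum_i\frac{(h_i-h_{i-1})^2}{4(x_i-x_{i-1})}$. Also, the oscillation of $\ca$ on an interval of length $\eta$ exceeds $u$ with probability at most $Ce^{-cu^2/\eta}$.
\end{enumerate}
The oscillation bound in (P5) follows from \cite[Theorem 2.8]{Wu}. The form of the density is given by Lemma 2.4 and Proposition 3.4 of that paper for the approximating O'Connell--Yor ensembles. It passes to the limit because vague limits of log-concave measures are log-concave.

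The next two lemmas are proved in Section \ref{sec:est}.

\begin{lem}\label{lem:reg}
Let $\Gamma=\sup_x(\h(x)+x^2/2)$. Then $\pp(\Gamma>u)\le Ce^{-cu^{3/2}}$, and there is a $K_0\ge1$ such that $\ee e^{\pm aM}\le e^{K_0a^3/8}$ for all $a\ge1$. Furthermore, there is a $\Lambda\ge3$ such that for $\la\ge\la_0$ and $L=\Lambda\la$, the following hold on an event $G$ with $\pp(G^c)\le e^{-K_0\la^3}$:
\begin{enumerate}[label=(\roman*)]
\item $\h(x)\le-x^2/4$ for $|x|\ge L-1$, and $\h(0)>-(L-1)^2/4$;
\item $|\h(x)-\h(x')|\le1/\la$ whenever $|x|,|x'|\le\la^5$ and $|x-x'|\le\la^{-7}$.
\end{enumerate}
\end{lem}

If $G$ occurs for each of the $k$ copies, then
\begin{equation}\label{eq:out}
\int_{|x|\ge L-1}e^{\beta H(x)}dx\le e^{-k\beta\la^2}.
\end{equation}

\begin{lem}\label{lem:mom}
For $\la_0\le\la\le\beta$,
\[
\ee e^{\la\ca(0)}\le e^{\la^3/12},\qquad\ee e^{\la M}\le\la^Ce^{k\la^3/12},\qquad\ee e^{-\la M}\le\la^Ce^{k(2\la)^{3/2}/3}.
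\]
\end{lem}

\subsection{Log-concavity}
Stationarity of $\ca$ gives, as processes in $x$,
\begin{equation}\label{eq:shear}
H(t+x)\overset{d}{=}H(x)-2ktx-kt^2 .
\end{equation}
Hence $f(t)=\ee\big[\big(\int e^{\beta(H(x)-H(0)-2ktx)}dx\big)^{-1}\big]$. Consider the approximations
\[
\Psi_n(H,t)=\Big(\frac1n\sum_{|j|\le n^2}e^{\beta(H(j/n)-H(0)-2ktj/n)}\Big)^{-1}.
\]
The logarithm of a sum of exponentials of linear functions is convex. So $\Psi_n$ is jointly log-concave in $t$ and the values $H(j/n)$. These values have a log-concave density by (P5), and therefore $\ee\Psi_n(H,t)$ is log-concave in $t$ by Pr\'ekopa's theorem \cite{Pr}.

The Riemann sums converge almost surely, since $\h$ is continuous and $\Gamma<\infty$. By Jensen's inequality, $\Psi_n\le\frac1n\sum_{j=1}^ne^{-\beta(H(j/n)-H(0)-2ktj/n)}$, which is bounded in $L^2$ by (P3). Thus $\ee\Psi_n(H,t)\to f(t)$, and $f$ is log-concave. It is even by reflection invariance, and so it is nonincreasing on $[0,\infty)$. This proves Theorem \ref{thm:lc} for finite $\beta$.

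\subsection{A correlation inequality}

\begin{prop}\label{prop:up}
For $t\ge0$ and $0<\la\le\beta$,
\[
\pp(X>t)\le e^{-k\la t^2}\,\ee e^{\la M}\,\ee e^{-\la M}\qquad\text{and}\qquad f(t)\le c_{k,\beta}\,e^{-k\beta t^2}.
\]
\end{prop}

\begin{proof}
Let $p=\la/\beta\le1$ and $Z_t=\int_t^\infty e^{\beta H(x)}dx$. Since $Z_t\le Z$, (P2) gives
\[
\pp(X>t)=\ee[Z_t/Z]\le\ee[Z_t^pZ^{-p}]\le\ee[Z_t^p]\,\ee[Z^{-p}].
\]
By \eqref{eq:shear}, $Z_t$ has the law of $e^{-k\beta t^2}\int_0^\infty e^{\beta H(x)-2k\beta tx}dx$, which is at most $e^{-k\beta t^2}Z$. This proves the first bound. For the second, (P2) gives $f(t)\le\ee[e^{\beta H(t)}]\,\ee[Z^{-1}]$, and $\ee e^{\beta H(t)}=\sqrt{k\beta/\pi}\,e^{-k\beta t^2}\ee Z$.
\end{proof}

Now take $\la=\min\{2t,\beta\}$ and suppose $\la\ge\la_0$. We claim that
\begin{equation}\label{eq:upper}
\max\{\pp(X>t),f(t)\}\le\la^Ce^{-kI_\beta(t)}.
\end{equation}
For the tail, combine Proposition \ref{prop:up} with Lemma \ref{lem:mom}. The same two results bound the density when $\la=\beta$. When $\la=2t$, use $f(t)\le\la^2\pp(X>t-\la^{-2})$ and then the first bound of the proposition.

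Taking instead $\la=1$ in the proposition, Lemma \ref{lem:reg} gives $\pp(X>t)\le Ce^{-t^2}$. This forces $f(0)\ge c$. The hazard rate of a log-concave density is nondecreasing, so
\begin{equation}\label{eq:hazard}
f(t)\ge2f(0)\,\pp(X>t)\ge c\,\pp(X>t),\qquad t\ge0.
\end{equation}

\section{Lower bound}\label{sec:lower}

For $\la_0\le\la\le\beta$ we use the scales
\[
r=\sqrt{2\la},\qquad R=3\sqrt r,\qquad\delta=\la^{-1/4}.
\]
Note that $\la r=r^3/2$, and that $\la\delta$, $r^2\delta$, $L\delta$ and $R/\delta^2$ are all of order $\la^{3/4}$. Let $g=-r$ on $[-R,R]$ and $g=-2r$ elsewhere. The following estimate for the depression is proved in Section \ref{sec:est}.

\begin{lem}\label{lem:dep}
For $\la_0\le\la\le\beta$ we have $\pp(\h\le g\text{ on }\rr)\ge e^{-r^3/6-C\la^{3/4}}$.
\end{lem}

The main step is the following.

\begin{prop}\label{prop:low}
If $\la=\min\{2t,\beta\}\ge\la_0$ and $t\le\la^{9/2}$, then $\pp(X>t)\ge e^{-kI_\beta(t)-C\la^{3/4}}$.
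\end{prop}

We first explain how the main theorem follows, using Theorem \ref{thm:far} (whose proof is independent of this section).

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lc}]
Let $\beta<\infty$. Fix $C_1$ such that the ratio in Theorem \ref{thm:far} is at least $\frac12$ for $t\ge C_1\beta^4$. We may assume $\la_0\ge C_1^2$.

Suppose $\la\ge\la_0$. The upper bound on $f$ is \eqref{eq:upper}. For $t\le\la^{9/2}$ the lower bound follows from Proposition \ref{prop:low} and \eqref{eq:hazard}. For larger $t$ we have $\la=\beta$ and $t\ge C_1\beta^4$. If $\{\h\le g\}\cap G$ occurs for each copy, then $Z\le(2L+1)e^{-k\beta r}$ by \eqref{eq:out}. So Lemma \ref{lem:dep} gives
\[
\ee Z^{-1}\ge e^{k(\beta r-r^3/6)-C\la^{3/4}}=e^{kr^3/3-C\la^{3/4}}.
\]
Since $\ee Z\ge\beta^{-C}e^{k\beta^3/12}$, Theorem \ref{thm:far} gives the lower bound.

Suppose $\la<\la_0$, and let $t_1=C_1\la_0^4$. If $t\ge t_1$ then $\la=\beta<\la_0$, and the claim follows from Theorem \ref{thm:far}, because $1\le\ee Z\,\ee Z^{-1}\le C$ by Lemma \ref{lem:reg}. We now know that $f(t_1)\ge c$ for every $\beta\ge1$. Moreover $1\ge\frac{t_1}2f(\frac{t_1}2)\ge\frac{t_1}2\sqrt{f(0)f(t_1)}$. Hence $c\le f\le C$ on $[0,t_1]$, which completes the estimate for the density.

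For $t\ge\beta$ the tail estimate follows by integrating that of the density. For $t\le\beta$ we have $t\le\la$, so the factor $1+t$ is harmless. We then use \eqref{eq:upper} and Proposition \ref{prop:low} if $\la\ge\la_0$, and the lower bound on the density otherwise.

Finally, the functions $\log f_{k,\beta}$ are concave and locally bounded, uniformly in $\beta$. They are therefore precompact for locally uniform convergence. Since $X_{k,\beta}\to X_{k,\infty}$ in distribution, every limit point as $\beta\to\infty$ is the logarithm of the density of $X_{k,\infty}$. So all the statements pass to $\beta=\infty$.
\end{proof}

To prove the proposition we need to know that a spike in the top curve does not raise the second one. This is \cite[Theorem 1.3]{GHZ}: there is a $u_0$ such that for $\beta\ge2$, $u\ge u_0$, $K>0$, $N\ge\max\{Cu^{3/4},\beta\}$ and every increasing Borel set $A\subseteq C([-K,0])$,
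\[
\pp\big(\h_2-C\beta^{-1}\log N\in A\,\big|\,\h(0)=u\big)\le\pp(\h\in A)+3(K+1)\beta^2e^{-cN^2}.
\]
(The time parameter in \cite{GHZ} is $\beta^3$. Their curves differ from ours by additive constants of size $\mathcal O(\beta^{-1}\log\beta)$, which we have absorbed in the shift.) Take $N=\beta^2$, pass to complements and use stationarity. Since $C\beta^{-1}\log\beta\le\delta$, we get, for $u_0\le u\le\beta^2$ and $0\le y\le\la^5$,
\begin{equation}\label{eq:BK}
\pp\big(\h_2\le g+\delta\text{ on }[-L,y]\,\big|\,\ca(y)=u\big)\ge\pp(\h\le g\text{ on }\rr)-e^{-\beta^3}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Put
\[
y=t+\delta/t,\qquad m=-r+3\delta,\qquad\kappa=\tfrac14\la^2-t^2\le0,\qquad u=\tfrac14\la^2-r+7\delta .
\]

\emph{Step 1: the spike.} By (P4) and the right tail of the Tracy--Widom GUE distribution,
\[
\pp(\ca(y)\ge u)\ge\pp(\se_1\ge1)\,\pp(a_1\ge u)\ge cu^{-3/2}e^{-\frac43u^{3/2}}.
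\]
Since $u-\frac14\la^2=\mathcal O(\la^{1/2})$, Taylor's formula gives $\frac43u^{3/2}=\la u-\la^3/12+\mathcal O(1)$. On the other hand, Lemma \ref{lem:mom} gives $\pp(\ca(y)>u+\delta)\le e^{\la^3/12-\la u-\la^{3/4}}$, which is much smaller. Hence
\[
\pp(\ca(y)\in[u,u+\delta])\ge e^{-\la^3/6+\la r-C\la^{3/4}}.
\]
Let $E_1$ be the event that $\ca(y)\in[u,u+\delta]$ and $\h_2\le g+\delta$ on $[-L,y]$. Integrating \eqref{eq:BK} and using Lemma \ref{lem:dep},
\begin{equation}\label{eq:E1}
\pp(E_1)\ge e^{-\la^3/6+r^3/3-C\la^{3/4}}.
\end{equation}
As $2\delta\le y^2-t^2\le3\delta$, on $E_1$ we have
\begin{equation}\label{eq:hy}
m+\kappa+\delta\le\h(y)\le m+\kappa+3\delta.
\end{equation}

\emph{Step 2: resampling.} Let $b=\min\{y,L\}$ and $\eta=\delta/L$, and define
\[
E_2=E_1\cap\{\h(-L)\le m+3\delta,\ \h(b)\le m+3\delta\},\qquad E_3=\{\h\le m\text{ on }[-L+\eta,b-\eta]\}.
\]
The event $E_2$ contains $E_1\cap G$. It is determined by $\h_2$ and the values of $\h$ outside $(-L,b)$. We claim that on $E_2$ the conditional probability of $E_3$ given these data is at least $e^{-C\la^{3/4}}$.

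Since $E_3$ is decreasing, by (P1) we may raise both endpoint values to $m+3\delta$. Let $B$ be the corresponding rate two bridge on $[-L,b]$, and let $\omega=\frac12\sqrt\la$. Consider the event $E'$ that
\[
B\ge m-\omega\text{ on }[-L,b],\qquad B\le m\text{ on }[-L+\eta,b-\eta],\qquad B\ge m-\delta\text{ on }[-R,R].
\]
On $E'$ we have $B\ge\h_2+\delta$ throughout, so $\mathcal W(B)\ge\exp(-4\beta^2Le^{-\beta\delta})\ge\frac12$. Since $\mathcal W\le1$ always, it suffices to show that $\pp(E')\ge e^{-C\la^{3/4}}$.

The transition density of rate two Brownian motion killed outside $(0,a)$ satisfies
\begin{equation}\label{eq:kill}
p^a_s(x,x')\ge a^{-1}e^{-\pi^2s/a^2}\sin(\pi x/a)\sin(\pi x'/a)\qquad\text{for }s\ge a^2,
\end{equation}
by the eigenfunction expansion and the bound $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$. Require $B$ to lie in the middle half of $[m-\delta,m]$ at the four times $-L+\eta$, $-R$, $R$ and $b-\eta$. We bound the killed transition density on each of the five resulting pieces.
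\begin{itemize}[leftmargin=*]
\item On the two outer pieces, of length $\eta$, the path moves by at most $4\delta$ and is killed only at $m-\omega$. The density is at least $ce^{-4\delta^2/\eta}=ce^{-4L\delta}$.
\item The next two pieces have lengths in $[\omega^2,L]$, because $b\ge\la/2$. By \eqref{eq:kill} with $a=\omega$, the density is at least $\la^{-C}$.
\item On the central piece, \eqref{eq:kill} with $a=\delta$ gives at least $ce^{-2\pi^2R/\delta^2}$.
\end{itemize}
Integrate over the four intermediate values and divide by the free density $(4\pi(b+L))^{-1/2}\le1$. This proves the claim.

\emph{Step 3: conclusion.} Since $\pp(G^c)\le e^{-\la^3}$, the event $E=E_2\cap E_3\cap G$ satisfies the bound \eqref{eq:E1} with a larger $C$. If $y\le L$ then $b-\eta\ge t$, and otherwise $b-\eta\ge L-1$. In either case $\h\le m$ on $(-\infty,t]$ when $E$ occurs.

Suppose $E$ occurs for each of the $k$ copies. By \eqref{eq:out}, \eqref{eq:hy} and Lemma \ref{lem:reg}(ii),
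\[
\int_{-\infty}^te^{\beta H}\le(2L+1)e^{k\beta m},\qquad\int_t^\infty e^{\beta H}\ge\int_y^{y+\la^{-7}}e^{\beta H}\ge\la^{-7}e^{k\beta(m+\kappa)}.
\]
Thus $Z_t/Z\ge\la^{-C}e^{k\beta\kappa}$. Either $\kappa=0$ or $\beta=\la$, so $\beta\kappa=\la\kappa$. We conclude that
\[
\log\pp(X>t)\ge k\big(\la\kappa-\tfrac16\la^3+\tfrac13r^3\big)-C\la^{3/4}=-kI_\beta(t)-C\la^{3/4}.\qedhere
\]
\end{proof}

\section{Exact asymptotics}\label{sec:exact}

\subsection{Positive temperature}

\begin{proof}[Proof of Theorem \ref{thm:far}]
The upper bound is in Proposition \ref{prop:up}. Let $U=e^{\beta H(t)}/\ee e^{\beta H(t)}$ and $V=Z/\ee Z$. The ratio in the theorem equals $\ee[U/V]/\ee[1/V]$, and $\ee[1/V]\ge1$.

We use the standard device of size-biasing by a planted path. Let $\tau=2\beta^3$ and mollify the noise in space. By the Feynman--Kac formula, the mollified versions of $V$ and $U$ are $E_\pi\mathcal E(\pi)$ and $E_B\mathcal E(B)$, where $\mathcal E$ is the mean one exponential of the noise collected along the paths. Here $\pi$ consists of $k$ Brownian bridges on $[0,\tau]$, one in each copy of the noise, from $0$ to a common $N(0,\tau/k)$ endpoint. The $k$ bridges $B$ end instead at $2\beta^2t$.

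Given $B$, tilting the law of the noise by $\mathcal E(B)$ multiplies $\mathcal E(\pi)$ by $e^{\ell}$, where $\ell$ is the total mollified intersection local time of $\pi$ and $B$. For $a>0$,
\[
E_\pi[\mathcal E(\pi)e^\ell]\le e^aV+Y,\qquad Y=E_\pi[\mathcal E(\pi)e^\ell;\ell>a].
\]
The function $\phi(v)=1/(v+\ep)$ is decreasing and satisfies $\phi(e^aV+Y)\ge e^{-a}\phi(V)-\ep^{-2}Y$. We take expectations and remove the mollification, under which $U$, $V$ and $e^\ell$ converge in $L^2$ \cite{BC}. This gives
\begin{equation}\label{eq:plant}
\ee[U/V]\ge\ee[U\phi(V)]\ge e^{-a}\,\ee\phi(V)-\ep^{-2}E[e^\ell;\ell\ge a].
\end{equation}

Let $z=\pi(\tau)-2\beta^2t$. Given $z$, the variable $\ell$ is a sum of $k$ independent local times at zero of a rate two bridge from $0$ to $z$. Each exceeds $s$ with probability $e^{-(|z|s+s^2)/\tau}$. Hence $Ee^{2\ell}\le e^{C\beta^3}$. Splitting according to whether $|z|<\beta^2t$, we also get $P(\ell\ge a)\le2e^{-\beta t^2/4}+2e^{-ta/(4\beta)}$.

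By Lemma \ref{lem:reg}, $\ee V^{-2}\le e^{C_2\beta^3}$ for some $C_2$. Choose $\ep=e^{-C_2\beta^3}/t$, so that $\ee\phi(V)\ge\ee[1/V]-1/t$. Choose $a=C_3\beta(\beta^3+\log t)/t$ with $C_3$ large. By the Cauchy--Schwarz inequality, the last term in \eqref{eq:plant} is at most $1/t$ for $t\ge C\beta^4$. So the ratio is at least $1-a-2/t$.
\end{proof}

\begin{rem}\label{rem:hot}
For every $\beta>0$ we have $f(t)=\sqrt{k\beta/\pi}\,e^{-k\beta t^2}\,\ee[U/V]$. By Jensen's inequality and (P2), $1/\ee[UV]\le\ee[U/V]\le\ee[1/V]\le\ee[1/U]$. For $\beta\le1$, $\ee[UV]=Ee^\ell$ is bounded by the local time formula above, and $\ee[1/U]$ is bounded by the negative moment estimates of \cite{HL}. So $f(t)\asymp\sqrt\beta\,e^{-k\beta t^2}$, uniformly in $t\in\rr$ and $\beta\le1$.
\end{rem}

\subsection{Zero temperature}
Let $q>0$ be the Hastings--McLeod solution of $q''=uq+2q^3$, and set $v=u+2q^2-2q'$. Let $\Phi(\zeta,u)=(\Phi_1,\Phi_2)$ be the solution of the Lax pair
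\begin{equation}\label{eq:lax}
\partial_\zeta\Phi=\begin{pmatrix}4\zeta q&4\zeta^2+v+4q'\\-4\zeta^2-v&-4\zeta q\end{pmatrix}\Phi,\qquad
\partial_u\Phi=\begin{pmatrix}q&\zeta\\-\zeta&-q\end{pmatrix}\Phi
\end{equation}
given by \cite[Proposition 2.1]{BLS}. That formula shows that $\Phi-(\cos\theta,-\sin\theta)\to0$ as $u\to+\infty$, where $\theta=\frac43\zeta^3+u\zeta$. Define $h(u,w)=\int_0^\infty\zeta\Phi_2(\zeta,u)e^{-w\zeta^2}d\zeta$ for $w>0$, and extend it analytically in $w$.

By \cite{Sch,BLS}, the joint density of the maximum and its location at $(m,t)$ is
\[
\frac{16}{\pi^2}F_{\rm GOE}(s)\int_s^\infty h(u,w)h(u,-w)\,du,\qquad s=2^{2/3}m,\quad w=2^{4/3}t.
\]
Writing $F(u)=\int_{-\infty}^uF_{\rm GOE}(s)\,ds$ and integrating over $m$ (the bounds below justify Fubini's theorem), we get
\begin{equation}\label{eq:schehr}
f_{1,\infty}(t)=\frac{2^{10/3}}{\pi^2}\int_\rr F(u)h(u,w)h(u,-w)\,du .
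\end{equation}
As $\rho=-u\to\infty$, the asymptotics in \cite{BBD} give, with relative errors $\mathcal O(\rho^{-3/2})$,
\begin{equation}\label{eq:BBD}
\begin{gathered}
q\sim\sqrt{\rho/2},\qquad v\sim-2q'\sim(2\rho)^{-1/2},\qquad e^{-\int_u^\infty q}\sim2^{-1/2}e^{-\frac{\sqrt2}3\rho^{3/2}},\\
F(u)\sim8\tau_1\rho^{-33/16}e^{-\frac1{24}\rho^3-\frac1{3\sqrt2}\rho^{3/2}},\qquad\tau_1=2^{-11/48}e^{\zeta'(-1)/2}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:h}
Let $u_-=\max\{-u,0\}$. For $w\ge1$ and all $u$,
\[
|h(u,w)|\le e^{C(1+u_-^{3/2})},\qquad|h(u,-w)|\le C\sqrt w\,e^{-w^3/12-uw/2+Cu_-^2/w}.
\]
Uniformly for $\sqrt w\le-u\le3\sqrt w$, with relative errors $\mathcal O(w^{-3/4})$,
\[
h(u,w)\sim-\frac{\sqrt\pi}{4w^{3/2}}\,v\,e^{-\int_u^\infty q},\qquad h(u,-w)\sim-\frac{\sqrt{\pi w}}4\,e^{-w^3/12-uw/2}.
\]
\end{lem}

\begin{proof}
The second equation in \eqref{eq:lax} gives $|\partial_u\log|\Phi||\le q$. Hence $|\Phi|\le e^{\int_u^\infty q}$, which yields the first bound. The same equation gives $\Phi(0,u)=(e^{-\int_u^\infty q},0)$.

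The first equation in \eqref{eq:lax} gives $|\Phi(\zeta,u)|\le\Phi_1(0,u)e^{2q\zeta^2+2|q'|\zeta}$ for $\zeta\ge0$. In the stated window we have $q\asymp w^{1/4}$ and $v\asymp|q'|\asymp w^{-1/4}$, so the range $\zeta>w^{-1/3}$ contributes negligibly to $h(u,w)$. For $\zeta\le w^{-1/3}$, integrating the first row of the equation gives
\[
\Phi_1(\zeta,u)=\Phi_1(0,u)\big(1+\mathcal O(w^{1/4}\zeta^2+w^{-1/4}\zeta)\big).
\]
The second row reads $\partial_\zeta(e^{2q\zeta^2}\Phi_2)=-e^{2q\zeta^2}(4\zeta^2+v)\Phi_1$. It gives $\Phi_2\sim-v\zeta\,\Phi_1(0,u)$ with the same relative error. Integrating against $\zeta e^{-w\zeta^2}$ yields the asymptotics of $h(u,w)$.

Next, \eqref{eq:lax} implies $\partial_u^2\Phi_2=(P-\zeta^2)\Phi_2$ with $P=q^2-q'$. Let $\chi(z,u)$ be the Jost function of this equation, that is, the solution of
\begin{equation}\label{eq:volt}
\chi(z,u)=1+\int_u^\infty\frac{1-e^{-2z(x-u)}}{2z}P(x)\chi(z,x)\,dx .
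\end{equation}
For fixed $u$ it is analytic and bounded in $\operatorname{Re}z\ge0$. Comparing solutions as $u\to+\infty$ shows that $\Phi_2=-\operatorname{Im}[e^{i\theta}\chi(-i\zeta,u)]$. Therefore
\[
h(u,w)=-\frac1{2i}\int_{a+i\rr}z\,e^{\frac43z^3+wz^2-uz}\chi(z,u)\,dz
\]
for any $a>0$. The right side is analytic for $\operatorname{Re}w>-4a$. Replacing $w$ by $-w$ and taking $z=\frac w2+iy$,
\begin{equation}\label{eq:hminus}
h(u,-w)=-\tfrac12e^{-w^3/12-uw/2}\int_\rr\big(\tfrac w2+iy\big)e^{-wy^2-iuy-\frac43iy^3}\chi(z,u)\,dy .
\end{equation}
On this line, Gronwall's inequality gives $|\chi|\le\exp(\frac2w\int_u^\infty|P|)\le e^{C(1+u_-^2)/w}$. This proves the second bound.

For $u\ge-3\sqrt w$ the function $\chi$ is thus bounded, and the term containing $e^{-2z(x-u)}$ in \eqref{eq:volt} is $\mathcal O(w^{-3/2})$. Applying Gronwall's inequality again, $\chi=\exp(\frac1{2z}\int_u^\infty P)+\mathcal O(w^{-3/2})$. Since $\int_u^\infty P=\frac14u^2+\mathcal O(|u|^{1/2})$ as $u\to-\infty$, in the window we obtain
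\begin{equation}\label{eq:chi}
\chi(z,u)=e^{u^2/(4w)}\big(1+\mathcal O(w^{-3/4}+|y|/w)\big).
\end{equation}
Insert this in \eqref{eq:hminus} and use $\int e^{-wy^2-iuy}dy=\sqrt{\pi/w}\,e^{-u^2/(4w)}$. The two exponentials, which are of order one, cancel, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The function $w\rho/2-\rho^3/24$ has its maximum $\frac23w^{3/2}$ at $\rho_0=2\sqrt w$. By \eqref{eq:BBD} and the global bounds in Lemma \ref{lem:h}, the part of \eqref{eq:schehr} outside the window $\sqrt w\le\rho\le3\sqrt w$ is at most $e^{-w^3/12+(\frac23-c)w^{3/2}}$. Inside the window, the integrand is
\[
\frac{\pi\tau_1}{4w}\rho^{-41/16}e^{-w^3/12+S(\rho)}\big(1+\mathcal O(w^{-3/4})\big),\qquad S(\rho)=\frac{w\rho}2-\frac{\rho^3}{24}-\frac{\rho^{3/2}}{\sqrt2}.
\]
For $\rho=\rho_0+x\rho_0^{-1/2}$ in the window,
\[
S(\rho)=\tfrac23w^{3/2}-2w^{3/4}-\tfrac{3}{2\sqrt2}x-\tfrac18x^2+\mathcal O\big(w^{-3/4}(x^2+|x|^3)\big).
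\]
Since $S''\le-c\rho_0$ there, Laplace's method applies. The integral of $e^{-3x/(2\sqrt2)-x^2/8}$ is $\sqrt{8\pi}\,e^{9/4}$, so
\[
f_{1,\infty}(t)=\frac{2^{10/3}}{\pi^2}\cdot\frac{\pi\tau_1}{4w}\,\rho_0^{-49/16}\sqrt{8\pi}\,e^{9/4}\,e^{-\frac1{12}w^3+\frac23w^{3/2}-2w^{3/4}}\big(1+\mathcal O(w^{-3/4})\big).
\]
Substituting $w=2^{4/3}t$ and $\rho_0=2^{5/3}t^{1/2}$ gives the stated density. The tail follows by integration.
\end{proof}

\section{Estimates of moments and lower tails}\label{sec:est}

In this section we write $Z^{(k)}$ to display the value of $k$, and put $\beta'=2^{1/3}\beta$. The semigroup property of $\cz$, together with (P4) at inverse temperature $\beta'$, gives
\begin{equation}\label{eq:double}
2\beta^2Z^{(2)}\overset d=W:=\sum_j\se_je^{\beta'a_j}.
\end{equation}
We will also use that $\pp(a_1\le-s)\asymp s^{-1/8}e^{-s^3/12}$ for $s\ge1$ \cite{BBD}.

\subsection{Estimates used for the upper bound}

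\begin{proof}[Proof of Lemma \ref{lem:reg}]
By (P3) and (P5), $\pp(\sup_{[0,1]}\ca>u)\le Ce^{-cu^{3/2}}$. Stationarity and a union bound over unit intervals give the tail of $\Gamma$. Now $M$ is at most $C$ plus the sum of $k$ copies of $\Gamma$, while $M\ge\int_0^1H$ by Jensen's inequality. With (P3), this gives the exponential moments.

Property (i) holds if $\Gamma$ and $|\ca(0)|$ are both less than $(L-1)^2/4$. This fails with probability at most $Ce^{-c\Lambda^3\la^3}$. For (ii), the parabola changes by at most $2\la^{-2}$ between $x$ and $x'$. So by (P5) and a union bound, (ii) fails with probability at most $C\la^{12}e^{-c\la^5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Let $p=\la/\beta\le1$. Since $x\mapsto x^p$ is subadditive and $\ee\,\se_j^p\le1$, (P4) gives
\[
\ee e^{\la\ca(0)}\le\ee\sum_je^{\la a_j}\le e^{\la^3/12}.
\]

By Lemma \ref{lem:reg} and the Cauchy--Schwarz inequality, the event that $G$ fails for some copy contributes at most $2$ to $\ee e^{\pm\la M}$. On the complementary event, \eqref{eq:out} and subadditivity give $e^{\la M}=Z^p\le1+e^k\sum_xe^{\la H(x)}$, where $x$ runs over $\la^{-7}\mathbb Z\cap[-L,L]$. The second bound now follows from the first.

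For the third bound, start with $k=2$. Let $\mu=p\beta'=2^{1/3}\la$ and $\ep=e^{-K_0\la^3}$. Using $W\ge\se_1e^{\beta'a_1}$ on $\{\se_1\ge\ep\}$ and the Cauchy--Schwarz inequality on its complement,
\[
\ee W^{-p}\le\ee[\se_1^{-p};\se_1\ge\ep]\,\ee e^{-\mu a_1}+\big(\ep\,\ee W^{-2p}\big)^{1/2}\le(1+K_0\la^3)\,\ee e^{-\mu a_1}+1 .
\]
Since $\max_{s\ge0}(\mu s-s^3/12)=\frac43\mu^{3/2}=\frac23(2\la)^{3/2}$, we have $\ee e^{-\mu a_1}\le\la^Ce^{\frac23(2\la)^{3/2}}$. Also $(2\beta^2)^p\le2\la^2$, because $\beta^{-1}\log(2\beta^2)$ is decreasing for $\beta\ge2$. By \eqref{eq:double} this proves the case $k=2$.

On $G$ the supremum of $\h$ is attained in $[-L,L]$, so $e^{\beta\sup\h}\le\la^7e^{\beta/\la}Z^{(1)}$ by Lemma \ref{lem:reg}(ii). Hence $Z^{(2)}\le\la^7e^{\beta/\la}Z^{(1)}\tilde Z^{(1)}$ on $G$, where $\tilde Z^{(1)}=\int e^{\beta\tilde\h}$. By independence,
\[
\ee\big[(Z^{(1)})^{-p};G\big]^2\le e\la^7\,\ee(Z^{(2)})^{-p},
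\]
and the case $k=1$ follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dep}}
Write $S=\frac12(\h+\tilde\h)$ and $D=\frac12(\h-\tilde\h)$. We first make $S$ low, using the exact formula \eqref{eq:double}. We then show that it costs little to also make $D$ small.

\emph{Step 1.} Let $s=2^{2/3}(r+2\delta)$ and $\phi(a)=\min\{1,e^{a+s}\}$. The Airy point process is determinantal with a nonnegative definite kernel $K_{\rm Ai}$, so
\[
\ee\,e^{\sum_j\phi(a_j)}\le\exp\Big(\int(e^{\phi(a)}-1)K_{\rm Ai}(a,a)\,da\Big)\le e^{Cs^{3/2}}.
\]
Thus $\pp(\sum_j\phi(a_j)>\la^2)\le e^{-\la^2/2}\le\frac12\pp(a_1\le-s)$.

If $a_1\le-s$ and $\sum_j\phi(a_j)\le\la^2$, then $\sum_je^{\beta'a_j}\le\la^2e^{-\beta's}$. Applying Markov's inequality to the $\se_j$, and noting that $\beta's=2\beta(r+2\delta)$, we get
\[
\pp\big(Z^{(2)}\le\la^2e^{-2\beta(r+2\delta)}\big)\ge\tfrac14\pp(a_1\le-s)\ge e^{-r^3/3-C\la^{3/4}}.
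\]
If this event occurs and $G$ holds for both copies, then Lemma \ref{lem:reg}(ii) gives
\[
2S\le-2(r+2\delta)+2/\la+9\beta^{-1}\log\la\le-2(r+\delta)\qquad\text{on }[-R,R].
\]
So the event $A=\{S\le-r-\delta\text{ on }[-R,R]\}$ has probability at least $e^{-r^3/3-C\la^{3/4}}$.

\emph{Step 2.} Fix $-R=x_0<\dots<x_n=R$, and let $A_n\supseteq A$ be the event that $S(x_i)\le-r-\delta$ for all $i$. By (P5), the vectors $(S(x_i))_i$ and $(D(x_i))_i$ have a joint density at $(\sigma,d)$ proportional to
\[
e^{-2Q(\sigma)-2Q(d)}\varphi(\sigma+d)\varphi(\sigma-d).
\]
Integrate over the convex set $\{\sigma_i\le-r-\delta\text{ for all }i\}$. On $A_n$, the vector $(D(x_i))_i$ then has sub-probability density $e^{-2Q(d)}\psi(d)$. The function $\psi$ is even, and it is log-concave by Pr\'ekopa's theorem.

Let $\gamma$ be the Gaussian measure with density proportional to $e^{-d_0^2/(2\la^4)-2Q(d)}$. This is the law at the points $x_i$ of a standard Brownian motion started from $N(0,\la^4)$ at time $-R$. The cube $\mathcal C=[-\delta,\delta]^{n+1}$ and the superlevel sets of $\psi$ are symmetric and convex. So the Gaussian correlation inequality \cite{Ro} gives $\int_{\mathcal C}\psi\,d\gamma\ge\gamma(\mathcal C)\int\psi\,d\gamma$. It follows that
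\[
\pp\big(A_n,\ \max_i|D(x_i)|\le\delta\big)\ge\gamma(\mathcal C)\,\ee\big[e^{-D(-R)^2/(2\la^4)};A\big]\ge\gamma(\mathcal C)\,e^{-1/2}\big(\pp(A)-Ce^{-c\la^3}\big),
\]
where the last step uses (P3). By the small ball estimate for Brownian motion, $\gamma(\mathcal C)\ge c\delta\la^{-2}e^{-CR/\delta^2}$, uniformly in the partition.

On the event on the left side, both $\h$ and $\tilde\h$ are at most $-r$ at every $x_i$. Refining the partition and using independence,
\[
\pp(\h\le-r\text{ on }[-R,R])^2\ge e^{-r^3/3-C\la^{3/4}}.
\]

\emph{Step 3.} The decreasing event $\{\Gamma\le2r\}$ has probability at least $\frac12$. On it, $\h(x)\le2r-\frac92r\le-2r$ for $|x|\ge R$. The lemma follows from (P2). \qed

\end{document}
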